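\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\kb}{{\bar k}}
\newcommand{\geo}{\mathrm{geo}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
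\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title[]{Representation semirings and $\ell$-independence of convolution groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected commutative algebraic group over a finite field. Convolution attaches an arithmetic and a geometric Tannakian group to a semisimple perverse sheaf on $G$. Forey, Fres\'an and Kowalski asked to what extent these groups are independent of $\ell$ in a compatible system. We prove that their identity components are always independent of $\ell$. We prove the same for the whole groups when one of them is connected, and when $G$ is semiabelian and the simple summands of the sheaf are geometrically simple with trivial stabilizer. For $G=\Gm$, the whole geometric group is always independent of $\ell$. The proofs rest on two reconstruction theorems for disconnected reductive groups.
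\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Representation semirings}
\subsubsection{}
Let $\bH$ be a complex reductive group, not necessarily connected. Write $K^+(\bH)$ for the semiring of isomorphism classes of its finite dimensional algebraic representations. If $\bH'$ is another such group, a \emph{$\wedge$-isomorphism}
$$f:K^+(\bH)\to K^+(\bH')$$
is an isomorphism of semirings that commutes with all exterior powers.

\medskip
\noindent\textbf{Q1}. How much of $\bH$ can be recovered from $K^+(\bH)$ and its exterior powers?
\medskip

A connected group can be recovered from the semiring alone \cite{McM84}, \cite{Han93}, \cite[Theorem 1.2]{KLV14}. At the other extreme, Dade found non-isomorphic finite groups with the same character table and power maps \cite{Dad64}. Thus the component group $\pi_0(\bH)=\bH/\bH^\circ$ cannot be recovered in general.

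\subsubsection{}
We say that an isomorphism $u:\bH\to\bH'$ \emph{induces} $f$ if $u^*f(W)\simeq W$ for every representation $W$ of $\bH$. We say that an isomorphism $u:\bH^\circ\to\bH'^\circ$ is \emph{adapted} to $f$ if
$$u^*\big(f(W)|_{\bH'^\circ}\big)\simeq W|_{\bH^\circ}\qquad\text{for every } W.$$
Our first result recovers the identity component, whatever the component group may be.

\begin{thm}\label{main1}
Let $f:K^+(\bH)\to K^+(\bH')$ be a $\wedge$-isomorphism.
\begin{enumerate}[(i)]
\item There is an isomorphism $\bH^\circ\to\bH'^\circ$ adapted to $f$.
\item Any two such isomorphisms differ by conjugation by an element of $\bH'$.
\item The groups $\bH$ and $\bH'$ have the same number of components.
\end{enumerate}
\end{thm}

The second result glues the components together when they form a cyclic group.

\begin{thm}\label{main2}
Let $f:K^+(\bH)\to K^+(\bH')$ be a $\wedge$-isomorphism. Assume that $\pi_0(\bH)$ and $\pi_0(\bH')$ are cyclic, with generators $\gamma$ and $\gamma'$ that satisfy the following conditions.
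\begin{enumerate}[(a)]
\item For every character $\omega$ of $\pi_0(\bH)$, one has $f(\omega)(\gamma')=\omega(\gamma)$.
\item Some isomorphism $\bH^\circ\to\bH'^\circ$ adapted to $f$ carries the outer automorphism defined by $\gamma$ to the one defined by $\gamma'$.
\end{enumerate}
Then $f$ is induced by an isomorphism $\bH\to\bH'$.
\end{thm}

\subsection{Application to convolution groups}
\subsubsection{}
Let $k$ be a finite field of characteristic $p$, let $k_n\subset\kb$ be its extension of degree $n$, and let $G$ be a connected commutative algebraic group over $k$. Choose primes $\ell,\ell'\neq p$, possibly equal, and identify both $\overline\Q_\ell$ and $\overline\Q_{\ell'}$ with $\C$.

Modulo negligible objects, perverse sheaves on $G$ form a Tannakian category under convolution. This is due to Gabber--Loeser \cite{GL96} and Katz \cite{Kat12} for tori, to Kr\"amer--Weissauer \cite{KW15} for abelian varieties, and to Forey--Fres\'an--Kowalski \cite{FFK} in general. A semisimple $\ell$-adic perverse sheaf $M$ on $G$ therefore has an \emph{arithmetic} group $\bH$ and a \emph{geometric} group $\bH^{\geo}$. They are reductive and come with a faithful representation:
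$$\bH^{\geo}\subset\bH\subset\GL(V).$$
When $M$ has weight zero, they govern the distribution of the sums
$$S(M,\chi)=\sum_{x\in G(k_n)}\chi(x)\,t_M(x;k_n),$$
where $t_M$ is the trace function and $\chi$ runs over the characters of $G(k_n)$.

Let $M'$ be a semisimple $\ell'$-adic perverse sheaf that is \emph{compatible} with $M$, meaning that $t_M=t_{M'}$ on every $G(k_n)$. Write $\bH'^{\geo}\subset\bH'\subset\GL(V')$ for its groups. We say that \emph{the groups of $M$ and $M'$ agree} if some linear isomorphism $V\to V'$ carries $\bH$ onto $\bH'$ and $\bH^{\geo}$ onto $\bH'^{\geo}$. The chapter of \cite{FFK} on independence of $\ell$ raises the next question.

\medskip
\noindent\textbf{Q2}. To what extent do the groups of $M$ and $M'$ agree?
\medskip

The best earlier results that we know of are these.
\begin{enumerate}[(A)]
\item For any $G$ and $M$ of weight zero, the dimension of $V$, the rank of $\bH$ and the number of its components are independent of $\ell$ \cite{FFK}. More is proved there under additional hypotheses.
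\item If $G$ is a vector group, the Fourier transform turns $\bH$ and $\bH^{\geo}$ into monodromy groups of a lisse sheaf. The $\ell$-independence of such groups was studied by Chin \cite{Chi04} and Drinfeld \cite{Dri18}.
\item If $G$ is an abelian variety, Cadoret \cite{Cad} proved that the identity component and the component group are each independent of $\ell$.
\end{enumerate}

\subsubsection{}
We settle Q2 for the identity components, with no hypothesis on $G$ or on the sheaves.

\begin{thm}\label{main3}
Let $G$ be a connected commutative algebraic group over $k$, and let $M$ and $M'$ be compatible semisimple perverse sheaves on $G$.
\begin{enumerate}[(i)]
\item Some linear isomorphism $V\to V'$ carries $\bH^\circ$ onto $\bH'^\circ$ and $(\bH^{\geo})^\circ$ onto $(\bH'^{\geo})^\circ$.
\item If $\bH^{\geo}\subset\bH^\circ$, then the groups of $M$ and $M'$ agree. In particular, they agree if $\bH$ or $\bH^{\geo}$ is connected.
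\end{enumerate}
\end{thm}

To go further, one needs to know which objects have a finite group. The next theorem is due to Katz for $\Gm$ \cite[Chapter 8]{Kat12} and to Weissauer for abelian varieties \cite{Wei12}; see also \cite{FFK} for related results.

\begin{thm}\label{main4}
Let $G$ be a connected commutative algebraic group over $k$ with maximal connected unipotent subgroup $U$. Let $N$ be a geometrically simple perverse sheaf on $G$ that is not negligible. If its geometric group is finite, then $N$ is supported on a single coset of $U$.
\end{thm}

For semiabelian varieties, this lets us treat disconnected geometric groups.

\begin{thm}\label{main5}
In Theorem \ref{main3}, let $G$ be semiabelian. Suppose that one of the following conditions holds.
\begin{enumerate}[(a)]
\item The group $\pi_0(\bH)$ is cyclic.
\item Each non-negligible simple summand of $M$ is geometrically simple, and is not isomorphic over $\kb$ to its translate by any non-zero point of $G(\kb)$.
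\end{enumerate}
Then the groups of $M$ and $M'$ agree.
\end{thm}

\begin{cor}\label{cor1}
Let $M$ and $M'$ be any compatible semisimple perverse sheaves on $\Gm$. Then their groups agree over some finite extension of $k$. In particular, the pair $(\bH^{\geo},V)$ is independent of $\ell$.
\end{cor}

\begin{cor}\label{cor2}
Let $Y$ be an irreducible closed subvariety with trivial stabilizer in a semiabelian variety over $\kb$. Then the geometric group of the intersection complex of $Y$, together with its representation, is independent of $\ell$.
\end{cor}

\begin{remark}
In Theorems \ref{main3}(ii) and \ref{main5}, the isomorphism that we construct matches every representation of $\bH$ with its companion (Proposition \ref{semiring}). Hence it also matches the semisimple Frobenius conjugacy classes attached to a character $\chi$, whenever both are defined.

We do not prove that the whole groups agree in all cases. Two cases remain open. In the first, $U\neq 0$ and $\bH^{\geo}\not\subset\bH^\circ$. In the second, $G$ is semiabelian and both conditions of Theorem \ref{main5} fail. Theorem \ref{main3}(i) still applies to both.
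\end{remark}

\subsection{Organization of the article}
Section 2 concerns reductive groups only, and contains the proofs of Theorems \ref{main1} and \ref{main2}. We first match the formal characters of all representations and then match the roots. For Galois representations, the first step goes back to Serre \cite{Ser81}, and the two steps are combined in \cite{Hui18} and \cite[\S\S3.6--3.7]{HL25}. Here the roots are read off from irreducible representations with a large generic highest weight, on which the other components have no visible effect near that weight. For Theorem \ref{main2} we compare the eigenvalues of one generic element of the component $\gamma$ with those of its counterpart in $\gamma'$.

Section 3 contains the applications. In \S\ref{s3.3}, companions give a $\wedge$-isomorphism $K^+(\bH)\to K^+(\bH')$. The passage from companions to semirings and then to groups appears in \cite{KLV14} and \cite{Dri18}, and for convolution in \cite{Cad}. Cadoret uses a description of the component group together with the reconstruction theorem for connected groups. Theorem \ref{main1} makes such a description unnecessary, and this is why all $G$ can be treated. To verify condition \ref{main2}(b) we use the semiring of an open subgroup, as Drinfeld does in \cite{Dri18}.

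Theorem \ref{main4} is proved in \S\ref{s3.6} by congruences between the sums $S(N,\chi)$. The use of such congruences, obtained from companions, is due to Weissauer \cite{Wei12}. In \S\ref{s3.7} we cover $\bH$ by subgroups to which Theorem \ref{main3}(ii) applies. This gives Theorem \ref{main5} and the corollaries in \S\S\ref{s3.8}--\ref{s3.9}.

\section{Reconstruction of reductive groups}

Throughout this section, $f:K^+(\bH)\to K^+(\bH')$ is a $\wedge$-isomorphism.

\subsection{Conjugacy classes}
\begin{lemma}\label{basic}
The map $f$ preserves irreducibility, dimension, duals, faithfulness, and the property of having finite image.
\end{lemma}

\begin{proof}
Each notion can be expressed in the semiring with its exterior powers. The irreducible representations are the non-zero elements that are additively indecomposable. The dimension of $W$ is the largest $r$ with $\bigwedge^rW\neq0$. The dual of an irreducible $W$ is the only irreducible $W_1$ such that $W\otimes W_1$ contains the trivial representation. Finally, consider the irreducible constituents of all $W^{\otimes a}\otimes(W^\vee)^{\otimes b}$. They exhaust the irreducible representations if and only if $W$ is faithful, and they are finite in number if and only if $W$ has finite image.
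\end{proof}

\begin{lemma}\label{element}
Let $h\in\bH$ be semisimple. There is a semisimple $h'\in\bH'$ whose eigenvalues on $f(W)$ are those of $h$ on $W$, with multiplicities, for every $W$. If $h\in\bH^\circ$, then $h'\in\bH'^\circ$.
\end{lemma}

\begin{proof}
The irreducible characters form a basis of the algebra $\C[\bH]^{\bH}$ of regular class functions. So $f$ gives an isomorphism $\C[\bH]^{\bH}\simeq\C[\bH']^{\bH'}$, and evaluation at $h$ becomes a homomorphism $\C[\bH']^{\bH'}\to\C$. The quotient map by a reductive group is surjective, so this homomorphism is evaluation at some $h'$. We may replace $h'$ by its semisimple part. The characteristic polynomials agree because $f$ commutes with exterior powers. The last assertion follows from Lemma \ref{basic}, since $\bH'^\circ$ is the common kernel of the representations with finite image.
\end{proof}

\subsection{Formal characters}
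Let $\bT\subset\bH$ and $\bT'\subset\bH'$ be maximal tori, and let $\X$ be the character group of $\bT$. Fix a faithful representation $W_0$ of $\bH$.

\begin{prop}\label{formal}
There is an isomorphism $\bT\simeq\bT'$ under which $W$ and $f(W)$ have the same multiset of weights for every $W$.
\end{prop}

\begin{proof}
Choose $t\in\bT$ that generates a Zariski dense subgroup. Let $t'$ be given by Lemma \ref{element}; we may take $t'\in\bT'$. Let $\mathbf D$ be the Zariski closure of $\langle t'\rangle$.

Evaluation at $t$ identifies $\X$ with the subgroup of $\C^\times$ generated by the eigenvalues of $t$ on $W_0$. Since $f(W_0)$ is faithful, evaluation at $t'$ identifies the character group of $\mathbf D$ with the same subgroup. Hence there is an isomorphism $\bT\to\mathbf D$ sending $t$ to $t'$. It follows that $\dim\bT\leq\dim\bT'$. By symmetry the dimensions are equal, so $\mathbf D=\bT'$. The weights of $W$ and $f(W)$ correspond because a weight is determined by its value at $t$.
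\end{proof}

\subsection{Roots}
Identify $\bT$ and $\bT'$ by Proposition \ref{formal}. Let $\Phi,\Phi'\subset\X$ be the sets of roots of $\bH^\circ$ and $\bH'^\circ$. Write $\ch W\in\Z[\X]$ for the restriction to $\bT$ of the character of $W$.

\begin{prop}\label{roots}
The groups $\bH^\circ$ and $\bH'^\circ$ have the same roots and the same coroots.
\end{prop}

\begin{proof}
Let $\Gamma$ be the group of automorphisms of $\X$ that preserve the multiset of weights of $W_0$. It is finite, because these weights generate $\X$. The normalizers of $\bT$ in $\bH$ and in $\bH'$ both act on $\X$ through $\Gamma$. Fix a $\Gamma$-invariant inner product on $\X\otimes\R$. The reflection attached to a root $\alpha$ of either group lies in $\Gamma$, so it is orthogonal. Thus the coroot of $\alpha$ is $\mu\mapsto2(\mu,\alpha)/(\alpha,\alpha)$, and it suffices to prove that $\Phi=\Phi'$.

Choose $\lambda\in\X$ with trivial stabilizer in $\Gamma$, and $c>0$ such that
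$$(g\lambda,\lambda)\leq(\lambda,\lambda)-c\qquad\text{for all } g\in\Gamma\smallsetminus\{1\}.$$
Call $(\mu,\lambda)$ the \emph{degree} of $\mu$ and of the monomial $e^\mu$. No root has degree zero. Let $\Phi_+$ and $\Phi'_+$ consist of the roots of positive degree, and put
$$D=\prod_{\alpha\in\Phi_+}(1-e^{-\alpha}),\qquad D'=\prod_{\alpha\in\Phi'_+}(1-e^{-\alpha}).$$

For an integer $n\geq1$, choose an irreducible representation $W$ of $\bH$ whose restriction to $\bH^\circ$ has $n\lambda$ as a highest weight, say with multiplicity $a>0$. By Clifford theory, the constituents of $W|_{\bH^\circ}$ are conjugate under $\bH$. So all their highest weights lie in $\Gamma\cdot n\lambda$. For a constituent with highest weight $\mu$, the Weyl character formula says that its character times $D$ is
$$\sum_w\operatorname{sgn}(w)\,e^{w\mu+w\rho-\rho},$$
where $w$ runs over the Weyl group and $\rho$ is half the sum of $\Phi_+$. The weight $w\rho-\rho$ has degree at most $0$. The weight $w\mu$ lies in $\Gamma\cdot n\lambda$, and it equals $n\lambda$ only if $\mu=n\lambda$ and $w=1$. Therefore
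\begin{equation}\label{expand}
e^{-n\lambda}\cdot\ch W\cdot D=a+(\text{terms of degree}\leq-cn).
\end{equation}

The representation $f(W)$ is irreducible, and $\ch f(W)=\ch W$. The highest weights of $f(W)|_{\bH'^\circ}$ lie in a single $\Gamma$-orbit, so they have the same length. The weights of $f(W)$ of maximal length are then exactly their Weyl conjugates. Now $n\lambda$ has maximal length among the weights of $W$, and it is dominant for $\Phi'_+$. So $n\lambda$ is a highest weight of $f(W)|_{\bH'^\circ}$, say with multiplicity $a'>0$. The argument above gives
\begin{equation}\label{expand2}
e^{-n\lambda}\cdot\ch W\cdot D'=a'+(\text{terms of degree}\leq-cn).
\end{equation}

Multiply \eqref{expand} by $D'$ and \eqref{expand2} by $D$. All terms of $D$ and $D'$ have degree at most $0$, so $aD'-a'D$ has only terms of degree at most $-cn$. For large $n$ this forces $aD'=a'D$. Comparing constant terms, we get $D=D'$.

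If $\Phi_+$ is not empty, the non-constant terms of largest degree in $D$ are the $-e^{-\alpha}$ with $\alpha\in\Phi_+$ of least degree. The same holds for $D'$, so these roots belong to both sets. Cancel the corresponding factors in the domain $\Z[\X]$ and repeat. We obtain $\Phi_+=\Phi'_+$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}
By Proposition \ref{roots} and the isomorphism theorem for root data, the isomorphism $\bT\simeq\bT'$ extends to an isomorphism $\bH^\circ\to\bH'^\circ$. It is adapted to $f$ by Proposition \ref{formal}, because a representation of a connected reductive group is determined by its weights. This proves (i).

For (ii), let $\alpha$ be an automorphism of $\bH'^\circ$ that fixes the class of $W|_{\bH'^\circ}$ for every representation $W$ of $\bH'$. After composing with an inner automorphism, we may assume that $\alpha$ preserves $\bT'$ and a Borel subgroup $\bB'\supset\bT'$. Let $\Delta$ be the finite group of automorphisms of $\X$ induced by the normalizer of $(\bB',\bT')$ in $\bH'$. Every dominant weight $\mu$ is a highest weight in some irreducible $W$, and Clifford theory gives $\alpha\mu\in\Delta\mu$. The dominant weights do not lie in a finite union of proper subspaces of $\X\otimes\Q$. Hence $\alpha$ acts on $\X$ as an element of $\Delta$. An automorphism of $\bH'^\circ$ that is trivial on $\bT'$ is inner, and (ii) follows.

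Finally, $|\pi_0(\bH)|$ is the sum of $(\dim W)^2$ over the irreducible $W$ with finite image. So (iii) follows from Lemma \ref{basic}. \qed

\subsection{Proof of Theorem \ref{main2}}
\subsubsection{}
Let $m=|\pi_0(\bH)|=|\pi_0(\bH')|$. Identify $\bH^\circ$ with $\bH'^\circ$ by the isomorphism in (b), and let $\bZ$ be the centre of this group. Fix a pinning, with Borel subgroup $\bB$ and maximal torus $\bT$. Let $\sigma$ be the pinned automorphism in the outer class defined by $\gamma$ and $\gamma'$. Choose $g\in\gamma$ and $g'\in\gamma'$ that act on $\bH^\circ$ as $\sigma$. The automorphism $\sigma^m$ is pinned and inner, hence trivial. So $z=g^m$ lies in $\bZ$, and $\sigma(z)=z$.

Let $\bC=(\bT^\sigma)^\circ$. This torus contains the image of the sum $2\rho^\vee$ of the positive coroots. Hence its centralizer in $\bH^\circ$ is $\bT$. For $t\in\bC$ put
$$\theta=tg,\qquad s=\theta^m=t^mz\in\bT^\sigma.$$
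By avoiding countably many proper subvarieties of $\bC$, we choose $t$ such that
\begin{equation}\label{generic}
\mu\in\X\ \text{ and }\ \mu(s)=1\quad\Longrightarrow\quad\mu|_{\bC}=1.
\end{equation}
Then the Zariski closure of $\langle s\rangle$ contains $\bC$, so the centralizer of $s$ in $\bH^\circ$ is $\bT$.

The element $\theta$ is semisimple. Let $\theta'\in\bH'$ be attached to it by Lemma \ref{element}. Condition (a) gives $\theta'\in\gamma'$. For every $W$ we have
$$\tr(\theta'^m\mid f(W))=\tr(s\mid W)=\tr(s\mid f(W)),$$
where the second equality holds because our identification is adapted to $f$. So the semisimple elements $\theta'^m$ and $s$ are conjugate in $\bH'$. As $\pi_0(\bH')$ is abelian, we may conjugate $\theta'$ inside $\gamma'$ and assume that $\theta'^m=s$. Both $\theta'$ and $g'$ commute with $s$. Therefore
$$\theta'=t'g'\qquad\text{for some } t'\in\bT.$$

For $\mu\in\X$, let $W[\mu]$ be the eigenspace of $s$ in $W$ with eigenvalue $\mu(s)$. The eigenvalues of $\theta$ on $W[\mu]$ are those eigenvalues of $\theta$ on $W$ whose $m$th power is $\mu(s)$. Hence
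\begin{equation}\label{compare}
\theta\text{ on }W[\mu]\quad\text{and}\quad\theta'\text{ on }f(W)[\mu]\quad\text{have the same eigenvalues.}
\end{equation}
The space $W[\mu]$ is a sum of weight spaces $W_\nu$. It contains those with $\nu\in\langle\sigma\rangle\mu$, since $\sigma(s)=s$. By \eqref{generic}, every $\nu$ that occurs satisfies $\nu|_{\bC}=\mu|_{\bC}$.

\subsubsection{}
Let $W$ be irreducible. Let $\lambda$ be a highest weight of $W|_{\bH^\circ}$, and let $r$ be the size of its $\sigma$-orbit. Since $\pi_0(\bH)$ is cyclic, Clifford theory gives the following description.
\begin{itemize}
\item The restriction $W|_{\bH^\circ}$ is multiplicity free, with highest weights $\sigma^i\lambda$ for $0\leq i<r$.
\item The representation $W$ is induced from an extension to $\bH^\circ\langle\theta^r\rangle$ of the constituent with highest weight $\lambda$.
\item The class of $W$ is determined by $\lambda$ and by the scalar $a(W,\lambda)$ through which $\theta^r$ acts on the highest weight line of that constituent.
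\end{itemize}
Define $a'(f(W),\lambda)$ in the same way, using $\theta'$.

\begin{lemma}\label{scalar}
One has $a(W,\lambda)=a'(f(W),\lambda)$.
\end{lemma}

\begin{proof}
A weight of $W[\lambda]$ has the same pairing with $2\rho^\vee$ as $\lambda$, so it is one of the $\sigma^i\lambda$. Thus $W[\lambda]$ is the sum of the $r$ highest weight lines. The element $\theta$ permutes them cyclically, so its eigenvalues on $W[\lambda]$ are the $r$th roots of $a(W,\lambda)$. The same holds for $\theta'$ and $f(W)$, and we apply \eqref{compare}.
\end{proof}

\begin{lemma}\label{orbit}
For each $\sigma$-orbit $O$ of simple roots, one has $\prod_{\beta\in O}\beta(t)=\prod_{\beta\in O}\beta(t')$.
\end{lemma}

\begin{proof}
Take $\lambda=2\rho$, which is strictly dominant and fixed by $\sigma$. Let $W$ be an irreducible representation of $\bH$ with highest weight $\lambda$. Then $W|_{\bH^\circ}$ is irreducible. Let $v$ be a highest weight vector and put $a=a(W,\lambda)$. Fix $\alpha\in O$.

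Let $\nu=\lambda-\sum_\beta n_\beta\beta$ be a weight of $W[\lambda-\alpha]$, where $\beta$ runs over the simple roots and $n_\beta\geq0$. For each orbit $O_1$, the sum of the fundamental coweights indexed by $O_1$ is a rational cocharacter of $\bC$. Pairing with it shows that $\sum_{\beta\in O_1}n_\beta$ is $1$ if $O_1=O$ and $0$ otherwise. Hence $W[\lambda-\alpha]$ has the basis $\{y_\beta v:\beta\in O\}$, where $y_\beta$ is the root vector for $-\beta$ determined by the pinning.

We have $\theta y_\beta v=a\cdot(\sigma\beta)(t)^{-1}y_{\sigma\beta}v$. So $\theta^{|O|}$ acts on $W[\lambda-\alpha]$ by the scalar
$$a^{|O|}\prod_{\beta\in O}\beta(t)^{-1}.$$
The same formula holds for $\theta'$ on $f(W)[\lambda-\alpha]$, with $t'$ in place of $t$ and, by Lemma \ref{scalar}, with the same $a$. We conclude by \eqref{compare}.
\end{proof}

\subsubsection{}
The simple roots form a basis of the character group of $\bT/\bZ$, and $\sigma$ permutes them. So Lemma \ref{orbit} yields $\tau\in\bT$ with $\tau\sigma(\tau)^{-1}t'\in t\bZ$. Replace $\theta'$ by
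$$\tau\theta'\tau^{-1}=\tau\sigma(\tau)^{-1}t'g'.$$
This changes neither $\theta'^m=s$ nor the scalars $a'(f(W),\lambda)$. Now $\theta$ and $\theta'$ induce the same automorphism of $\bH^\circ$ and have the same $m$th power. Hence
$$u(h\theta^j)=h\theta'^j\qquad(h\in\bH^\circ,\ j\in\Z)$$
defines an isomorphism $u:\bH\to\bH'$. For irreducible $W$, the representations $W$ and $u^*f(W)$ have the same highest weights, and the same scalars by Lemma \ref{scalar}. So they are isomorphic, and $u$ induces $f$. \qed

\section{$\ell$-independence of convolution groups}

\subsection{Notation and terminology}
Sheaves are \'etale sheaves unless they are called Weil sheaves. Weights are taken with respect to the chosen identification of the coefficient field with $\C$.
\begin{itemize}
\item $\widehat G(k_n)$: the group of characters of $G(k_n)$.
\item $\sL_\chi$: the character sheaf on $G_{k_n}$ attached to $\chi\in\widehat G(k_n)$. We put $K_\chi=K_{k_n}\otimes\sL_\chi$.
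\item $S(K,\chi)$: the sum of $\chi(x)t_K(x;k_n)$ over $G(k_n)$. It is the alternating trace of the Frobenius of $k_n$ on $H_c^*(G_\kb,K_\chi)$.
\item $\chi_j\in\widehat G(k_{nj})$: the composite of $\chi$ with the norm. The alternating trace of the $j$th power of that Frobenius is $S(K,\chi_j)$.
\item $K_1*K_2$: convolution with compact supports. It satisfies $S(K_1*K_2,\chi)=S(K_1,\chi)S(K_2,\chi)$.
\item $K^\vee$: the pullback of the Verdier dual of $K$ by $x\mapsto-x$.
\item $\delta_x$: the skyscraper sheaf of rank one at $x$.
\item $K\otimes b^{\deg}$: the \emph{constant twist} of $K$ that multiplies the Frobenius of $k$ by $b$.
\item A set $\sX$ of characters is \emph{generic} if the proportion of $\widehat G(k_n)$ outside $\sX$ is $O(|k_n|^{-1})$.
\end{itemize}
By Fourier inversion, two complexes are compatible if and only if they have the same sums $S(\cdot,\chi)$ for all $n$ and $\chi$.

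\subsection{Convolution categories}
\begin{thm}[{\cite[Theorem 1 and Chapters 2--3]{FFK}}]\label{ffk}
Let $N$ be a perverse sheaf on $G$.
\begin{enumerate}[(i)]
\item For $\chi$ in a generic set, $H^i_c(G_\kb,N_\chi)$ and $H^i(G_\kb,N_\chi)$ vanish for $i\neq0$, and the natural map between them is an isomorphism for $i=0$.
\item Call $N$ \emph{negligible} if these groups also vanish for $i=0$ and $\chi$ in a generic set. The negligible perverse sheaves form a Serre subcategory. The perverse cohomology of a convolution of two perverse sheaves is negligible in non-zero degrees, and in all degrees if one factor is negligible.
\item The quotient category is neutral Tannakian for the product induced by $*$ with its natural constraints. The unit is $\delta_0$ and the dual of $N$ is $N^\vee$. The dimension of $N$ is the generic value of $\dim H_c^0(G_\kb,N_\chi)$.
\item The same holds for perverse sheaves on $G_\kb$ that are defined over a finite extension of $k$.
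\end{enumerate}
\end{thm}

For semisimple $M$, let $\langle M\rangle$ and $\langle M_\kb\rangle$ be the Tannakian subcategories generated by $M$ and $M_\kb$. Their groups are $\bH$ and $\bH^{\geo}$, and $V$ is the representation given by $M$. We represent each object by a semisimple perverse sheaf without negligible summands, and use the same letter for the corresponding representation.

The subgroup $\bH^{\geo}$ is normal in $\bH$. The representations of $\bH/\bH^{\geo}$ are the objects of $\langle M\rangle$ supported at $0$. This quotient is the Zariski closure of a cyclic group $\langle\xi\rangle$, where $\xi$ acts on
\begin{equation}\label{xi}
W^{\bH^{\geo}}=\Hom(\delta_0,W_\kb)
\end{equation}
as the Frobenius of $k$, for every $W\in\langle M\rangle$. See \cite[Chapter 3]{FFK} and \cite[Chapters 6--7]{Kat12}.

An exact tensor functor $\sT:\langle M\rangle\to\langle\sT M\rangle$ embeds the group of $\sT M$ in $\bH$, uniquely up to conjugation, and $\sT$ becomes restriction \cite[Proposition 2.21]{DM82}. We identify such subgroups with the following standard lemma.

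\begin{lemma}\label{invariants}
Let $\bH_1\subset\bH_2$ be reductive subgroups of a reductive group $\bH$. If $\dim W^{\bH_1}=\dim W^{\bH_2}$ for all representations $W$ of $\bH$, then $\bH_1=\bH_2$.
\end{lemma}

\begin{proof}
The affine varieties $\bH/\bH_1$ and $\bH/\bH_2$ have the same coordinate ring.
\end{proof}

\subsection{Companions}\label{s3.3}
The next theorem combines results of L.~Lafforgue \cite{Laf02}, Drinfeld \cite{Dri12} and Gabber \cite{Fuj02}; see \cite[\S4]{Zhe19} for perverse companions. Part (iii) is \cite[Th\'eor\`eme 1.1.2]{Lau87}.

\begin{thm}\label{companion}
Let $Y$ be a separated scheme of finite type over $k$.
\begin{enumerate}[(i)]
\item A simple perverse Weil sheaf $N$ on $Y$ is pure, and is a constant twist of an \'etale one. For every prime $\ell'\neq p$ and every identification $\overline\Q_{\ell'}\simeq\C$, there is a simple perverse $\ell'$-adic Weil sheaf $N^\sharp$ compatible with $N$.
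\item Compatibility is preserved by Verdier duality and by intermediate extension of pure perverse sheaves.
\item The trace functions of the simple perverse Weil sheaves on $Y$ are linearly independent over $\Z$.
\end{enumerate}
\end{thm}

By (iii), the \emph{companion} $N^\sharp$ is unique. Moreover, if $K$ and $K'$ are compatible complexes, then the multiplicity of $N$ in the Grothendieck class of $K$ equals that of $N^\sharp$ in the class of $K'$.

\begin{prop}\label{semiring}
The rule $W\mapsto W^\sharp$ on simple objects defines a $\wedge$-isomorphism
$$f_M:K^+(\bH)\to K^+(\bH').$$
It sends $V$ to $V'$, and it sends $\delta_0\otimes b^{\deg}$ to $\delta_0\otimes b^{\deg}$.
\end{prop}

\begin{proof}
Let $N$ and $N'$ be compatible perverse sheaves, and let $\chi$ satisfy Theorem \ref{ffk}(i) for both. The equalities $S(N,\chi_j)=S(N',\chi_j)$ for $j\geq1$ show that Frobenius has the same eigenvalues on the two groups $H^0_c$. So $N$ and $N'$ have the same dimension, and one is negligible if and only if the other is.

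Convolution preserves compatibility. By Theorem \ref{companion}(ii), the complexes $M^{*a}*(M^\vee)^{*b}$ and $M'^{*a}*(M'^\vee)^{*b}$ are therefore compatible. The multiplicity of a non-negligible simple perverse sheaf in the class of such a complex is its multiplicity in the corresponding object of the quotient category. It follows that $W\mapsto W^\sharp$ is a bijection between the simple objects of $\langle M\rangle$ and those of $\langle M'\rangle$. The same argument, applied to $W_1*W_2$, shows that its additive extension $f_M$ is multiplicative.

For a complex $K$, let $\bigwedge^rK$ be the direct summand of $K^{*r}$ cut out by the sign character of the symmetric group. If $K=W\in\langle M\rangle$, its image in the quotient category is the $r$th exterior power of $W$. The K\"unneth isomorphism
$$R\Gamma_c(G_\kb,(K^{*r})_\chi)\simeq R\Gamma_c(G_\kb,K_\chi)^{\otimes r}$$
is equivariant for the symmetric group. Hence
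\begin{equation}\label{newton}
S\big({\textstyle\bigwedge^r}K,\chi\big)=P_r\big(S(K,\chi_1),\dots,S(K,\chi_r)\big),
\end{equation}
where $P_r$ expresses the $r$th elementary symmetric function through power sums. So $\bigwedge^r$ preserves compatibility, and $f_M$ commutes with exterior powers. The last assertions are clear from the trace functions.
\end{proof}

\begin{cor}\label{agree}
If $f_M$ is induced by an isomorphism $\bH\to\bH'$, then the groups of $M$ and $M'$ agree.
\end{cor}

\begin{proof}
The isomorphism matches $V$ with $V'$. It also matches the objects supported at $0$, whose common kernels are $\bH^{\geo}$ and $\bH'^{\geo}$.
\end{proof}

\subsection{Extension of the base field}
Let $\bH_n\subset\bH$ be the arithmetic group of $M_{k_n}$, and let $g\in\bH$ be a lift of $\xi$.

\begin{lemma}\label{basechange}
\begin{enumerate}[(i)]
\item The group $\bH_n$ is the inverse image of the Zariski closure of $\langle\xi^n\rangle$.
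\item Let $W_1$ be a simple object of $\langle M_{k_n}\rangle$. Its Galois conjugate under the Frobenius of $k$ corresponds to the representation $h\mapsto g^{-1}hg$ of $\bH_n$ on $W_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inverse image in (i) is the common kernel of the objects supported at $0$ on which $\xi^n$ is trivial. These become trivial over $k_n$, so the inverse image contains $\bH_n$. By \eqref{xi}, both groups have the $\xi^n$-invariants of $W^{\bH^{\geo}}$ as their invariants in $W$. Lemma \ref{invariants} gives (i).

For (ii), write $W_1$ as the image of an idempotent $\varepsilon\in\End(W_{k_n})$ for some $W\in\langle M\rangle$. Apply \eqref{xi} to $W^\vee*W$. It identifies $\End(W_\kb)$ with the algebra of $\bH^{\geo}$-equivariant endomorphisms of the representation $W$, and Frobenius acts on this algebra as conjugation by $g$. The Galois conjugate of $W_1$ is the image of the Frobenius transform of $\varepsilon$. It thus corresponds to the image $gW_1$ of $g\varepsilon g^{-1}$.
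\end{proof}

\subsection{Proof of Theorem \ref{main3}}
\subsubsection{}
By Theorem \ref{main1} and Proposition \ref{semiring}, there is an isomorphism $u:\bH^\circ\to\bH'^\circ$ adapted to $f_M$. Since $f_M(V)=V'$, it comes from a linear isomorphism $V\to V'$. The subgroup $\bH^{\geo}\cap\bH^\circ$ is the common kernel in $\bH^\circ$ of the objects supported at $0$, so $u$ carries it onto $\bH'^{\geo}\cap\bH'^\circ$. Taking identity components gives (i).

\subsubsection{}
Assertion (ii) follows from Corollary \ref{agree} and the next proposition.

\begin{prop}\label{induced}
If $\bH^{\geo}\subset\bH^\circ$, then $f_M$ is induced by an isomorphism $\bH\to\bH'$.
\end{prop}

\begin{proof}
The hypothesis says that every irreducible representation of $\bH$ with finite image is supported at $0$. By Lemma \ref{basic} and Proposition \ref{semiring}, the same is true for $\bH'$. Hence $\pi_0(\bH)$ and $\pi_0(\bH')$ are cyclic of the same order $m$, generated by the images $\gamma$ and $\gamma'$ of the Frobenius elements $\xi$ and $\xi'$. A character $\omega$ of $\pi_0(\bH)$ is the object $\delta_0\otimes b^{\deg}$ with $b=\omega(\gamma)$. So condition \ref{main2}(a) holds.

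Lemma \ref{basechange}(i) gives $\bH_m=\bH^\circ$ and $\bH'_m=\bH'^\circ$. Applying Proposition \ref{semiring} over $k_m$, we get a $\wedge$-isomorphism
$$f_0:K^+(\bH^\circ)\to K^+(\bH'^\circ).$$
By Theorem \ref{main1}(i), it is induced by an isomorphism $u:\bH^\circ\to\bH'^\circ$.

Compatibility is preserved by extension of the base field, so $u$ is adapted to $f_M$. It is also preserved by Galois conjugation. By Lemma \ref{basechange}(ii), the map $f_0$ therefore intertwines the actions of $\gamma$ and $\gamma'$. An automorphism of a connected reductive group that fixes the class of every representation is inner. So $u$ satisfies condition \ref{main2}(b), and Theorem \ref{main2} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main4}}\label{s3.6}
Norms of functions on $\widehat G(k_n)$ are taken with respect to the uniform probability measure.

\subsubsection{}
We begin with a standard estimate.

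\begin{lemma}\label{estimate}
Let $W$ be a simple perverse sheaf of weight zero on $G$.
\begin{enumerate}[(i)]
\item If a closed subset $Z\subset G$ does not contain the support of $W$, then
$$\sum_{x\in Z(k_n)}|t_W(x;k_n)|^2=O(|k_n|^{-1}).$$
\item If $\sX$ is generic, the $L^1$-norm of $S(W,\cdot)$ on $\widehat G(k_n)\smallsetminus\sX$ tends to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sheaf $\mathscr H^i(W)$ has weights at most $i$ and support of dimension at most $-i$. So the sum of $|t_W|^2$ over $G(k_n)$ is bounded. By Plancherel, $\|S(W,\cdot)\|_2$ is bounded, and (ii) follows from the Cauchy--Schwarz inequality. In (i), $W$ has no quotient supported on $Z$. Hence $\mathscr H^i(W)|_Z$ has support of dimension at most $-i-1$, which gives the estimate.
\end{proof}

\subsubsection{}
Let $\bH^{\geo}\subset\bH$ now denote the groups of $N$. Some power of the determinant of $N$ is trivial on the finite group $\bH^{\geo}$, hence has the form $\delta_0\otimes b^{\deg}$. After a constant twist of $N$, we may therefore assume that the determinant has finite order. The group $\bH^\circ$ centralizes its finite normalized subgroup $\bH^{\geo}$ of $\bH$, which acts irreducibly. So $\bH^\circ$ consists of scalars, and is trivial. Thus $\bH$ is finite; let $e$ be its order.

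\begin{lemma}\label{finite}
Let $W\in\langle N\rangle$ be simple.
\begin{enumerate}[(i)]
\item For generic $\chi$, the eigenvalues of Frobenius on $H^0_c(G_\kb,W_\chi)$ are $e$th roots of unity.
\item The sheaf $W$ has weight zero.
\item For each prime $\ell_1\neq p$, all values of $t_W$ lie in a valuation ring $\mathcal O_{\ell_1}\subset\C$ of residue characteristic $\ell_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r=\dim W$. In the representation ring of $\bH$, the Adams operations satisfy $\psi^{je}W=r$ for $1\leq j\leq r$. These are finitely many polynomial relations among the $\bigwedge^iW$. They hold among the classes of the corresponding complexes up to negligible classes, on which $S(\cdot,\chi)$ vanishes for generic $\chi$. By \eqref{newton}, the $r$ eigenvalues $\alpha_i$ then satisfy $\sum_i\alpha_i^{je}=r$ for $1\leq j\leq r$. This gives (i).

The sheaf $W$ is pure of some weight $w$. By Theorem \ref{ffk}(i) and Deligne's theorem \cite{Del80}, the space $H^0_c(G_\kb,W_\chi)$ is pure of weight $w$ for generic $\chi$. So $w=0$.

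For (iii), fix an identification $\overline\Q_{\ell_1}\simeq\C$ and let $\mathcal O_{\ell_1}$ be the image of the ring of integers. Write the $\ell_1$-adic companion of $W$ as $W_1\otimes b^{\deg}$ with $W_1$ \'etale. For $\chi\in\widehat G(k_n)$, each eigenvalue of Frobenius on its $\chi$-twisted cohomology is $b^n$ times a unit of $\mathcal O_{\ell_1}$. By (i) and compatibility, some of these eigenvalues are roots of unity when $\chi$ is generic. So $b$ is a unit, the companion is \'etale, and its traces lie in $\mathcal O_{\ell_1}$.
\end{proof}

In $\langle N\rangle$ we have $N*N^\vee=\delta_0\oplus\bigoplus_jW_j$ with $W_j$ simple. Since $N$ is geometrically simple, no $W_j$ is supported at $0$. Choose a generic set $\sX$ on which Theorem \ref{ffk}(i) and Lemma \ref{finite}(i) hold for $N$ and $N^\vee$, and on which
\begin{equation}\label{square}
S(N,\chi)S(N^\vee,\chi)=1+\sum_jS(W_j,\chi).
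\end{equation}
Let $F_n$ be the function on $\widehat G(k_n)$ that equals $S(N,\cdot)$ on $\sX$ and $0$ elsewhere.

The mean of $S(W_j,\cdot)$ over $\widehat G(k_n)$ is $t_{W_j}(0;k_n)$. By Lemma \ref{estimate}, its mean over $\sX\cap\widehat G(k_n)$ tends to $0$. So the mean of \eqref{square} over this set tends to $1$. As $S(N^\vee,\cdot)$ is bounded on $\sX$, we obtain
\begin{equation}\label{lower}
\liminf_{n\to\infty}\|F_n\|_1>0.
\end{equation}

\subsubsection{}
On $\sX$, the function $S(N,\cdot)$ takes values in a fixed finite set $\Sigma$ of algebraic integers. Let $P$ be the finite set consisting of $p$ and of the primes that divide the norm of a non-zero difference of two elements of $\Sigma$.

Suppose that $\ell_1\notin P$ and that $\eta\in\widehat G(k_n)$ has $\ell_1$-power order. The values of $\eta$ are congruent to $1$ modulo the maximal ideal of $\mathcal O_{\ell_1}$. By Lemma \ref{finite}(iii), the sums $S(N,\chi\eta)$ and $S(N,\chi)$ are congruent modulo this ideal. Hence they are equal whenever $\chi$ and $\chi\eta$ lie in $\sX$.

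Let $B_n\subset\widehat G(k_n)$ be the subgroup of characters whose order is divisible by no prime in $P$. Every $\eta\in B_n$ is a product of $O(n)$ elements of $B_n$ of prime power order. Apply the preceding paragraph to one factor at a time. We find that $F_n(\chi\eta)=F_n(\chi)$ for all but a proportion $O(n|k_n|^{-1})$ of the $\chi$, uniformly in $\eta$. Write $E_n$ for averaging over translation by $B_n$. Since the $F_n$ are uniformly bounded,
\begin{equation}\label{invariant}
\|F_n-E_nF_n\|_1\to0.
\end{equation}

The annihilator of $B_n$ is the $P$-primary part $A_n$ of $G(k_n)$. So $E_nS(N,\cdot)$ is the Fourier transform of the restriction of $t_N$ to $A_n$. By Lemma \ref{estimate}(ii) and Plancherel,
\begin{equation}\label{upper}
\|E_nF_n\|_1\leq\|E_nS(N,\cdot)\|_2+o(1)=\Big(\sum_{x\in A_n}|t_N(x;k_n)|^2\Big)^{1/2}+o(1).
\end{equation}

\subsubsection{}
The quotient $\overline G=G/U$ is semiabelian. Let $Z\subset G$ be the inverse image of the finite set $\overline G(k)$. We claim that $A_n\subset Z(k_n)$ for every large prime $n$.

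Otherwise, the $P$-primary part of $\overline G(k_n)$ is not contained in $\overline G(k)$. Then there is $x\in\overline G(k_n)\smallsetminus\overline G(k)$ with $\ell_1x\in\overline G(k)$ for some $\ell_1\in P$. This point has degree $n$ over $k$. But only finitely many points of $\overline G(\kb)$ satisfy such a relation, because multiplication by $\ell_1$ has finite kernel. This proves the claim.

Suppose that $Z$ does not contain the support of $N$. By Lemma \ref{estimate}(i), \eqref{invariant} and \eqref{upper}, the norm $\|F_n\|_1$ tends to $0$ as $n$ runs over the primes. This contradicts \eqref{lower}. So the support lies in $Z$, a finite union of cosets of $U$. Being geometrically irreducible, it lies in one of them. \qed

\subsection{Twisted isogenies}\label{s3.7}
From now on $G$ is semiabelian, and $\bH^{\geo}\subset\bH$ are again the groups of $M$. Put
$$\Lambda=\{x\in G(\kb):\ \delta_x\in\langle M_\kb\rangle\}.$$

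\begin{prop}\label{components}
The set $\Lambda$ is a finite Galois-stable subgroup of $G(\kb)$, and it is the same for $M$ and $M'$. The irreducible representations of $\pi_0(\bH^{\geo})$ are the $\delta_x$ with $x\in\Lambda$. Thus $\pi_0(\bH^{\geo})\simeq\Hom(\Lambda,\C^\times)$.
\end{prop}

\begin{proof}
We have $\delta_x*\delta_y=\delta_{x+y}$, and every point of $G(\kb)$ is torsion. So each $\delta_x$ with $x\in\Lambda$ is a character of $\pi_0(\bH^{\geo})$. Conversely, a simple object of $\langle M_\kb\rangle$ comes from a geometrically simple perverse sheaf over some $k_n$ \cite[5.3.9]{BBD82}. If it has finite image, it is a skyscraper sheaf by Theorem \ref{main4}. Finally, $\Lambda$ is the union of the supports of the punctual simple objects of $\langle M\rangle$. These supports are Galois-stable, and do not change on passing to companions.
\end{proof}

Let $\varphi:G\to G/\Lambda$ be the quotient, an \'etale isogeny over $k$. For $\chi\in\widehat G(k_n)$ put
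$$\sT_\chi(W)=\varphi_*(W_\chi).$$
This functor is exact on perverse sheaves and commutes with convolution and its constraints. It preserves semisimplicity and compatibility. It also preserves negligibility, by the projection formula and because the map $\eta\mapsto\chi\cdot(\eta\circ\varphi)$ on characters has fibres of size at most $|\Lambda|$. So the arithmetic group $\bH_\chi$ of $\sT_\chi M$ is a subgroup of $\bH$, defined up to conjugation. Define $\bH'_\chi\subset\bH'$ in the same way.

\begin{prop}\label{cover}
\begin{enumerate}[(i)]
\item The geometric group of $\sT_\chi M$ is $(\bH^{\geo})^\circ$, and $\bH^\circ\subset\bH_\chi$.
\item As $n$ and $\chi$ vary, the conjugates of the groups $\bH_\chi$ cover $\bH$.
\item There is an isomorphism $u_\chi:\bH_\chi\to\bH'_\chi$ such that
\begin{equation}\label{uchi}
u_\chi^*\big(f_M(W)|_{\bH'_\chi}\big)\simeq W|_{\bH_\chi}\qquad\text{for all }W\in\langle M\rangle.
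\end{equation}
This holds for every choice of $\bH_\chi$ in its conjugacy class.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Over $\kb$, the functor $\sT_\chi$ sends $\delta_x$ to $\delta_0$ for $x\in\Lambda$. So the geometric group of $\sT_\chi M$ lies in $(\bH^{\geo})^\circ$. For $W\in\langle M_\kb\rangle$, adjunction and Proposition \ref{components} give
$$\dim\Hom(\delta_0,\sT_\chi W)=\sum_{x\in\Lambda}\dim\Hom(\delta_x,W)=\dim W^{(\bH^{\geo})^\circ}.$$
Lemma \ref{invariants} now gives the first assertion. On objects supported at $0$, the functor $\sT_\chi$ is base change to $k_n$. So the image of $\bH_\chi$ in $\bH/\bH^{\geo}$ is the closure of $\langle\xi^n\rangle$, which has finite index. Therefore $\dim\bH_\chi=\dim\bH$.

(ii) By (i), it suffices to show that every conjugacy class $c$ of $\pi_0(\bH)$ meets the image of some $\bH_\chi$. Write the indicator function of $c$ as $\sum_ja_j\tr(\,\cdot\mid W_j)$, where the $W_j$ are the irreducible representations of $\pi_0(\bH)$ and the $a_j\in\C$ are not all zero.

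Each $W_j$ is trivial on $(\bH^{\geo})^\circ$, so it is supported on $\Lambda$. Thus $\sT_\chi W_j$ is supported at $0$, and the trace of Frobenius on its stalk is $S(W_j,\chi)$. Let $h_\chi\in\bH_\chi$ lift the Frobenius element of \eqref{xi} for $\sT_\chi M$. Then $\tr(h_\chi\mid W_j)=S(W_j,\chi)$.

If no $h_\chi$ maps into $c$, then $\sum_ja_jS(W_j,\chi)=0$ for all $n$ and $\chi$. By Fourier inversion, $\sum_ja_jt_{W_j}=0$. But the $W_j$ are distinct simple punctual sheaves. Each is given by a closed point and a Frobenius eigenvalue, so their trace functions are linearly independent over $\C$ by Vandermonde's determinant. This is a contradiction.

(iii) By (i), Proposition \ref{induced} applies to the compatible sheaves $\sT_\chi M$ and $\sT_\chi M'$. Let $u_\chi$ be the isomorphism that it provides. The sheaves $\sT_\chi W$ and $\sT_\chi f_M(W)$ are compatible, which gives \eqref{uchi}. If $\bH_\chi$ is replaced by $h\bH_\chi h^{-1}$, we replace $u_\chi$ by $u_\chi\circ\Ad(h^{-1})$.
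\end{proof}

\subsection{Proof of Theorem \ref{main5}}\label{s3.8}
By Corollary \ref{agree}, it suffices to show that $f_M$ is induced by an isomorphism.

\subsubsection{}
Assume (a). By Proposition \ref{cover}(i),(ii), some $\bH_\chi$ contains a component that generates $\pi_0(\bH)$. Then $\bH_\chi=\bH$. The subgroup $\bH'_\chi=u_\chi(\bH)$ of $\bH'$ contains $\bH'^\circ$, and it has as many components as $\bH'$ by Theorem \ref{main1}(iii). So $\bH'_\chi=\bH'$, and $u_\chi$ induces $f_M$ by \eqref{uchi}.

\subsubsection{}
Assume (b). Write $V=\bigoplus_iV_i$, where $V_i$ corresponds to a non-negligible simple summand $M_i$ of $M$. By Proposition \ref{components},
$$\dim\End(V_i)^{(\bH^{\geo})^\circ}=\sum_{x\in\Lambda}\dim\Hom(\delta_x*M_{i,\kb},M_{i,\kb})=1.$$
So each $V_i$ is irreducible under $(\bH^{\geo})^\circ$, and hence under $\bH^\circ$.

Choose an isomorphism $\bH^\circ\to\bH'^\circ$ adapted to $f_M$, and use it to identify $V_i$ with $f_M(V_i)$ for each $i$. Then $\bH$ and $\bH'$ are subgroups of $\prod_i\GL(V_i)$ with the same identity component, and the identity map of this component is adapted to $f_M$.

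Take any $\chi$ and any conjugate of $\bH_\chi$. Applying \eqref{uchi} to each $V_i$, we see that $u_\chi$ is conjugation by some $v\in\prod_i\GL(V_i)$. Its restriction to $\bH^\circ$ is adapted to $f_M$. By Theorem \ref{main1}(ii), this restriction is conjugation by some $h'\in\bH'$. Schur's lemma shows that $v^{-1}h'$ is a scalar on each $V_i$. So $u_\chi=\Ad(h')$ on the whole of $\bH_\chi$, and
$$\bH_\chi=h'^{-1}\bH'_\chi h'\subset\bH'.$$
Moreover, \eqref{uchi} now says that $W$ and $f_M(W)$ have the same character on $\bH_\chi$.

By Proposition \ref{cover}(ii), it follows that $\bH\subset\bH'$, and that $W$ and $f_M(W)$ have the same character on $\bH$. Theorem \ref{main1}(iii) gives $\bH=\bH'$. Thus the identity map induces $f_M$. \qed

\subsection{Proofs of Corollaries \ref{cor1} and \ref{cor2}}\label{s3.9}
Let $G=\Gm$, and let $n$ be the number of components of $\bH/\bH^{\geo}$. By Lemma \ref{basechange}(i), the group $\bH_n/\bH^{\geo}$ is connected. So $\pi_0(\bH_n)$ is a quotient of $\pi_0(\bH^{\geo})\simeq\Hom(\Lambda,\C^\times)$. This group is cyclic, since $\Lambda$ is a finite subgroup of $\kb^\times$. Theorem \ref{main5}(a) therefore applies over $k_n$. The geometric group does not change under extension of $k$, and Corollary \ref{cor1} follows.

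For Corollary \ref{cor2}, enlarge $k$ so that $Y$ and the semiabelian variety are defined over it. The $\ell$-adic and $\ell'$-adic intersection complexes of $Y$ are geometrically simple, and they are compatible by Theorem \ref{companion}(ii). A translation that fixes one of them up to isomorphism preserves its support $Y$, so it is trivial. Hence Theorem \ref{main5}(b) applies. \qed

\end{document}
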